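\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[An elementary nonexistence proof for liquid drops]{An elementary proof of Schulz's nonexistence bound for the liquid drop model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schulz's theorem that Gamow's liquid drop energy has no minimizer of volume \(A\geq 7.5\). Besides the slicing argument of Frank--Killip--Nam, it uses only scaling, the divergence theorem and the classical isoperimetric inequality.
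\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Theorem}

Following Gamow \cite{Gamow}, von Weizs\"acker \cite{W} and Bohr \cite{Bohr}, one may describe a nucleus as a uniformly charged drop held together by surface tension. The energy of a measurable set \(\Omega\subset\R^3\) is
\[
\cE(\Omega)=P(\Omega)+D(\Omega),\qquad
D(\Omega)=\frac12\iint_{\Omega\times\Omega}\frac{dx\,dy}{\abs{x-y}},
\]
where \(P\) is De Giorgi's perimeter. The ground state energy at volume \(A\geq0\) is
\[
E(A)=\inf\{\cE(\Omega):\abs{\Omega}=A\}.
\]
We give a new proof of the following result.

\begin{theorem}[Schulz \cite{Schulz}]\label{thm:main}
For \(A\geq 7.5\) the infimum \(E(A)\) is not attained.
\end{theorem}

Nonexistence for large \(A\) is due to Kn\"upfer--Muratov \cite{KM} and Lu--Otto \cite{LO}. Frank--Killip--Nam \cite{FKN} obtained it for \(A>8\) by averaging over plane cuts. Schulz reached \(7.5\) by bounding from below the cost of cutting off a small piece. His proof combines the sharp capillarity inequality, the minimality of balls for \(A\leq1\) and a Coulomb--perimeter inequality from \cite{CR}, and a binding estimate from \cite{FN}. It ends with a detailed analysis of the resulting function of three variables.

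Chodosh and Gianocca \cite{CG} have since proved the much stronger statement that minimizers exist only up to the conjectured threshold \(A_c\approx3.512\); see \cite{DL} for other Riesz kernels. They use \cite{FKN} for \(A>8\). Below \(8\) they use the regularity theory for minimizers, the Euler--Lagrange equation, and an estimate for the capacitary potential derived from Bochner's formula and the Gauss--Bonnet theorem on its level sets.

Apart from slicing, our proof needs none of these tools. From \cite{Schulz} we keep the plan of comparing the cost of a cut with its area and integrating in the volume cut off, as well as the three-ball trial state. The new point is Lemma~\ref{lem:removal}, a linear bound on \(E(A)-E(A-m)\). It is good enough that we can discard the Coulomb energy of the small piece and estimate its perimeter by elementary means.

Section~\ref{sec:slicing} reproduces the slicing identity. Section~\ref{sec:perimeter} bounds the perimeter of a piece, Section~\ref{sec:deficit} bounds the cost of a cut, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} by one integration.

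\section{The Slicing Identity}\label{sec:slicing}

We use the standard subadditivity property (see \cite{LO} or \cite[(3.1)]{FL})
\begin{equation}\label{eq:subadd}
E(a+b)\leq E(a)+E(b),\qquad a,b\geq0,
\end{equation}
which comes from placing two bounded, almost optimal sets far apart.

From now on \(\Omega\) is a minimizer of volume \(A>0\), which we identify with its set of points of density one. For \(\nu\in\Sph^2\) and \(t\in\R\) put \(H_{\nu,t}=\{x:x\cdot\nu=t\}\) and
\[
\Omega^\pm_{\nu,t}=\{x\in\Omega:\pm(x\cdot\nu-t)>0\},\qquad
a^\pm_{\nu,t}=\abs{\Omega^\pm_{\nu,t}},\qquad
\sigma_{\nu,t}=\cH^2(\Omega\cap H_{\nu,t}).
\]
Two facts about the reduced boundary \(\partial^*\) are needed, both contained in the rules for unions and intersections in \cite[Theorem~16.3]{Maggi}. First, for every \(\nu\) and almost every \(t\), the pieces \(\Omega^\pm_{\nu,t}\) have finite perimeter, and \(\partial^*\Omega^\pm_{\nu,t}\cap H_{\nu,t}=\Omega\cap H_{\nu,t}\) up to an \(\cH^2\)-null set. On this \emph{flat face} the outer normal is \(\mp\nu\). We only consider such \(t\). Second, disjoint sets \(F,G\) of finite perimeter satisfy
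\begin{equation}\label{eq:glue}
P(F\cup G)=P(F)+P(G)-2\cH^2(\partial^*F\cap\partial^*G).
\end{equation}
In the terminology of \cite{Schulz}, the \emph{cutting deficit} is
\[
g_{\nu,t}=\cE(\Omega^+_{\nu,t})+\cE(\Omega^-_{\nu,t})-E(A).
\]

\begin{proposition}[Frank--Killip--Nam \cite{FKN}]\label{prop:FKN}
We have \(g_{\nu,t}\geq0\) and
\begin{equation}\label{eq:FKN}
\frac1{4\pi}\int_{\Sph^2}\int_\R g_{\nu,t}\,dt\,d\nu=\frac{A(8-A)}4 .
\end{equation}
In particular, \(A\leq8\).
\end{proposition}

\begin{proof}
The sign of \(g_{\nu,t}\) follows from \eqref{eq:subadd}. Since \(E(A)=\cE(\Omega)\), formula \eqref{eq:glue} gives
\[
g_{\nu,t}=2\sigma_{\nu,t}-\iint_{\Omega^+_{\nu,t}\times\Omega^-_{\nu,t}}\frac{dx\,dy}{\abs{x-y}} .
\]
A pair \((x,y)\in\Omega\times\Omega\) contributes exactly when \(y\cdot\nu<t<x\cdot\nu\). By Fubini's theorem,
\[
\int_\R g_{\nu,t}\,dt=2A-\iint_{\Omega\times\Omega}\Bigl(\nu\cdot\frac{x-y}{\abs{x-y}}\Bigr)_+dx\,dy .
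\]
The last integrand has mean \(1/4\) over \(\nu\in\Sph^2\).
\end{proof}

\section{Perimeter Inequalities}\label{sec:perimeter}

Let \(c=2^{1/3}\). Let \(\ell:[0,\infty)\to[0,2]\) be the function which is affine on \([0,1]\) and on \([1,c]\) and satisfies
\[
\ell(0)=2,\qquad \ell(1)=1,\qquad \ell(r)=0\quad\text{for }r\geq c .
\]

\begin{lemma}\label{lem:perimeter}
Let \(F\) be one of the pieces \(\Omega^\pm_{\nu,t}\), and write \(m=\abs F\) and \(\sigma=\sigma_{\nu,t}\). Then
\[
P(F)\geq \ell(r)\,\sigma+r\,(18\pi m^2)^{1/3}\qquad\text{for all }r\in[0,c].
\]
\end{lemma}

\begin{proof}
The right-hand side is affine in \(r\) on \([0,1]\) and on \([1,c]\), so only three values have to be checked.

For \(r=c\) the claim is the isoperimetric inequality \(P(F)\geq(36\pi m^2)^{1/3}\).

For \(r=1\), join \(F\) to its mirror image in \(H_{\nu,t}\). The union has volume \(2m\) and, by \eqref{eq:glue}, perimeter \(2P(F)-2\sigma\). By the isoperimetric inequality this is at least \((144\pi m^2)^{1/3}=2(18\pi m^2)^{1/3}\).

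For \(r=0\), note that the outer normal of \(F\) integrates to zero over \(\partial^*F\), by the divergence theorem and \(\abs F<\infty\). The flat face contributes a vector of length \(\sigma\). Hence the rest of \(\partial^*F\) has area at least \(\sigma\), and \(P(F)\geq2\sigma\).
\end{proof}

\begin{remark}
These three bounds are the elementary cases \(\lambda=-1,0,1\) of the capillarity inequality in \cite[Lemma~3.2]{Schulz}.
\end{remark}

\section{Lower Bound on the Cutting Deficit}\label{sec:deficit}

The energy of the larger piece is controlled by the following lemma.

\begin{lemma}\label{lem:removal}
If \(7.5\leq A\leq8\) and \(0\leq m\leq A/2\), then
\[
E(A)-E(A-m)\leq\frac{13}{12}\,\frac{E(A)}{A}\,m\leq4\pi^{1/3}m .
\]
\end{lemma}

\begin{proof}
By scaling,
\[
\varphi(a):=a^{-2/3}E(a)=\inf_{\abs F=1}\bigl(P(F)+aD(F)\bigr),\qquad a>0 .
\]
As an infimum of affine functions, \(\varphi\) is concave. The inequality \(E(A)\leq2E(A/2)\) reads \(\varphi(A/2)\geq2^{-1/3}\varphi(A)\). With \(s=m/A\in[0,1/2]\) we therefore have
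\[
\varphi(A-m)\geq(1-2s)\varphi(A)+2s\,\varphi(A/2)\geq\Bigl(1-\frac5{12}s\Bigr)\varphi(A),
\]
because \(2^{2/3}>19/12\) (that is, \(6912>6859\)). Two applications of Bernoulli's inequality now give
\[
\frac{E(A-m)}{E(A)}\geq(1-s)^{2/3}\Bigl(1-\frac5{12}s\Bigr)\geq(1-s)^{13/12}\geq1-\frac{13}{12}s ,
\]
which is the first claim.

A ball of radius \(R\) and volume \(a\) has \(P=3a/R\) and \(D=3a^2/(5R)\). Its energy per unit volume is thus \(e(a)=(36\pi/a)^{1/3}(1+a/5)\), which increases for \(a\geq5/2\). Since \(E(A)\leq3E(A/3)\) and \(5/2\leq A/3\leq3\),
\[
\frac{13}{12}\,\frac{E(A)}A\leq\frac{13}{12}\,e(3)=\frac{26}{15}(12\pi)^{1/3}<4\pi^{1/3},
\]
where the last step uses \(12^{1/3}<2.3\).
\end{proof}

\begin{remark}
The scaling formula is standard (cf.\ \cite{FL}), and so is the device of deleting a small piece and dilating the rest (cf.\ \cite{KM}). The estimate \cite[Lemma~5]{FN} used by Schulz amounts to the concavity of \(\varphi\) between \(0\) and \(A\). We gain by using concavity between \(A/2\) and \(A\) instead.
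\end{remark}

Define
\[
L(m)=\ell\bigl((32m/9)^{1/3}\bigr),\qquad m\geq0 .
\]
This function is continuous and vanishes for \(m\geq9/16\).

\begin{lemma}\label{lem:deficit}
If \(7.5\leq A\leq8\), then for every \(\nu\) and almost every \(t\),
\[
g_{\nu,t}\geq\sigma_{\nu,t}\bigl(L(a^+_{\nu,t})+L(a^-_{\nu,t})\bigr).
\]
\end{lemma}

\begin{proof}
Let \(F\) be the smaller piece and \(m=\abs F\leq A/2\). Then \(L(A-m)=0\), so we must show \(g_{\nu,t}\geq\sigma_{\nu,t}L(m)\). For \(m\geq9/16\) this is just \(g_{\nu,t}\geq0\). For \(m<9/16\), take \(r=(32m/9)^{1/3}<c\), so that \(r(18\pi m^2)^{1/3}=4\pi^{1/3}m\). Dropping \(D(F)\geq0\) and applying Lemma~\ref{lem:removal} and then Lemma~\ref{lem:perimeter}, we get
\[
g_{\nu,t}\geq P(F)+E(A-m)-E(A)\geq P(F)-4\pi^{1/3}m\geq\ell(r)\,\sigma_{\nu,t}. \qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
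Suppose that \(\Omega\) is a minimizer of volume \(A\geq7.5\). By Proposition~\ref{prop:FKN}, \(A\leq8\). Fix \(\nu\in\Sph^2\). The functions \(t\mapsto a^\pm_{\nu,t}\) are absolutely continuous with derivatives \(\mp\sigma_{\nu,t}\), and they run monotonically between \(0\) and \(A\). We integrate Lemma~\ref{lem:deficit} and substitute first \(m=a^\pm_{\nu,t}\) and then \(m=9r^3/32\):
\[
\int_\R g_{\nu,t}\,dt\geq2\int_0^{9/16}L(m)\,dm=\frac9{16}\int_0^c3r^2\ell(r)\,dr .
\]
The slopes of \(\ell\) are \(-1\) and \(-1/(c-1)\). Integrating by parts and using \(c^3=2\), \(c>5/4\) and \(c^2>3/2\), we find
\[
\int_0^c3r^2\ell(r)\,dr=\int_0^1r^3\,dr+\frac1{c-1}\int_1^cr^3\,dr=1+\frac{c+c^2}4>\frac{27}{16}>\frac53 .
\]
Averaging over \(\nu\) and using \eqref{eq:FKN} yields
\[
\frac{A(8-A)}4>\frac9{16}\cdot\frac53=\frac{15}{16}.
\]
But the left-hand side equals \(15/16\) at \(A=7.5\) and decreases for larger \(A\). This is a contradiction.
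\end{proof}

\end{document}
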